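\documentclass[10pt, reqno]{amsart}

\usepackage{amsfonts,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Range}{Range}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\re}{Re}

\newcommand{\Hk}{H_{(k)}^{\infty}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\pP}{\mathbb{P}}

\begin{document}

\title[The index formula for superoptimal meromorphic approximation]{The index formula for superoptimal meromorphic approximation: a correction and a short proof}
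\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be the superoptimal approximant with at most $k$ poles in the unit disc to a $k$-admissible $n\times n$ matrix-valued function $\Phi$ whose $n$ superoptimal singular values of degree $k$ are non-zero. Put $\Psi=\Phi-Q$. We give a short proof that the Toeplitz operator $T_{\Psi}$ is Fredholm and that
\[ \ind T_{\Psi}=\dim\ker T_{\Psi}=2k+\dim\cN,\qquad \cN=\ker(T_{\Psi^{*}\Psi}-H_{\Phi}^{*}H_{\Phi}). \]
This is Condori's index formula with a necessary correction. It was stated with $\cE=\{\xi\in\ker H_{Q}:\|H_{\Phi}\xi\|_{2}=\|\Psi\xi\|_{2}\}$ in place of $\cN$, and in that form it is false for every $k\geq1$: we show that the index equals $k+\dim\cE$. The proof compares $Q$ with one explicit rank-one perturbation of itself.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $\varphi$ is a continuous function on the unit circle $\T$, and that $q$ is closest to $\varphi$ in the $L^{\infty}$-norm among the functions with at most $k$ poles in the unit disc $\D$. Assume that the singular values of the Hankel operator $H_{\varphi}$ satisfy $0<s_{k}(H_{\varphi})<s_{k-1}(H_{\varphi})$. The theory of Adamyan, Arov and Krein (\cite{AAK2}, or Chapter 4 of \cite{Pe}) then gives
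\begin{equation}\label{scalar}
\ind T_{\varphi-q}=2k+\mu,
\end{equation}
$\mu$ being the multiplicity of $s_{k}(H_{\varphi})$.

For a matrix-valued function $\Phi$, the role of $q$ passes to the superoptimal approximant $Q$. Write $\Psi=\Phi-Q$. Condori \cite{Co} observed that (\ref{scalar}) does not carry over verbatim. His main result (Theorem 6.2; we refer throughout to the arXiv version) concerns $k$-admissible $n\times n$ functions with $n$ non-zero superoptimal singular values of degree $k$. It asserts that $T_{\Psi}$ is Fredholm and that
\begin{equation}\label{printed}
\ind T_{\Psi}=\dim\ker T_{\Psi}=2k+\dim\cE,
\end{equation}
where
\begin{equation}\label{Edef}
\cE=\{\xi\in\ker H_{Q}:\|H_{\Phi}\xi\|_{2}=\|\Psi\xi\|_{2}\}.
\end{equation}
Our aim is a simple proof of this theorem, but its statement has to be repaired first.

\begin{ex}\label{counter}
Take $n=k=1$ and $\Phi=\bar z^{3}+\bar z$. The non-zero part of the matrix of $H_{\Phi}$ is
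\[ \begin{pmatrix}1&0&1\\0&1&0\\1&0&0\end{pmatrix}, \]
with singular values $(\sqrt5+1)/2$, $1$ and $(\sqrt5-1)/2$. So the hypotheses hold. Since $\|\Phi-\bar z\|_{\infty}=1=s_{1}(H_{\Phi})$, we have $Q=\bar z$ and $\Psi=\bar z^{3}$. Hence $\ker T_{\Psi}=\Span\{1,z,z^{2}\}$ and $\cE=\Span\{z,z^{2}\}$, and (\ref{printed}) reads $3=4$.
\end{ex}

In fact, \emph{with the definition} (\ref{Edef}), \emph{formula} (\ref{printed}) \emph{fails whenever $k\geq1$}. The reason is that $\cE=\ker H_{Q}\cap\ker T_{\Psi}$ has codimension at most $k$ in $\ker T_{\Psi}$. The error lies in an identification of two spaces. The space $\cE$ consists of the vectors of $\ker H_{Q}$ at which the \emph{quadratic form} of $T_{\Psi^{*}\Psi}-H_{\Phi}^{*}H_{\Phi}$ vanishes. In section 5 of \cite{Co} it is equated with the space of those at which the \emph{operator} vanishes. The latter turns out to be
\begin{equation}\label{Ndef}
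\cN=\ker(T_{\Psi^{*}\Psi}-H_{\Phi}^{*}H_{\Phi}),
\end{equation}
and this is also the space counted in the last step of Condori's proof (see Remark \ref{compare}).

Under exactly the hypotheses of \cite{Co}, we prove that $T_{\Psi}$ is Fredholm and that
\[ \ind T_{\Psi}=\dim\ker T_{\Psi}=2k+\dim\cN=k+\dim\cE. \]
Thus Condori's theorem holds in full for the second description of his space, and we also obtain the true formula for the first. Both corollaries that he draws from the theorem remain valid.

The only earlier argument known to us is the one in \cite{Co}. It uses the Peller--Treil description of very badly approximable functions by families of subspaces \cite{PT2}, an extension of that description to degree $k$ by a deformation of matrix weights, Treil's weighted Nehari--Takagi theorem \cite{T2}, and the dense range theorem for Toeplitz operators with very badly approximable symbols \cite{PY1,PT1}. We need none of these. From approximation theory we take only the two basic theorems recalled in section \ref{background}, which are also the starting point of \cite{Co}.

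The idea is as follows. The index formula is a dimension count, once a certain compression of multiplication by $\Psi$ is known to be onto. If $u$ is orthogonal to its range, we write down a scalar function $F$ such that $I-uu^{*}/F$ is a contraction and $(I-uu^{*}/F)\Psi$ is again the error of an approximant with at most $k$ poles. The uniqueness of $Q$ then forces $u=0$.

Several ingredients are borrowed. The compression is unitarily equivalent to the operator $T_{U}$ in section 6 of \cite{Co}, and the plan of reading off the index from its surjectivity is Condori's. The use of matrix weights such as $\Psi^{*}\Psi$ in this subject goes back to Treil \cite{T2}. Dividing by a Herglotz integral to produce a second solution is a classical device in the scalar Nehari problem (\cite{AAK1}, or Chapter IV of \cite{Ga}). Our count of poles is modelled on the familiar fact of systems theory that feedback does not raise the McMillan degree.

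After the background in section \ref{background}, we identify $\cE$ and $\cN$ in section \ref{schmidt}. The perturbation is constructed in section \ref{perturb}, and the dimensions are counted in section \ref{index}.

\subsection{Notation and terminology}
The space of $n\times n$ matrices, with the operator norm, is $\M_{n}$. Vectors in $\C^{n}$ are columns, and $|\cdot|$ is their Euclidean norm. For a vector- or matrix-valued function, a star denotes the pointwise conjugate transpose.

The orthogonal projections of $L^{2}$ onto $H^{2}$ and $H^{2}_{-}=L^{2}\ominus H^{2}$ are $\pP_{+}$ and $\pP_{-}$. For $\Phi\in L^{\infty}(\M_{n})$ and $f\in H^{2}(\C^{n})$, we put $T_{\Phi}f=\pP_{+}\Phi f$ and $H_{\Phi}f=\pP_{-}\Phi f$.

For an operator or matrix $T$ and $j\geq0$, the singular value $s_{j}(T)$ is the distance from $T$ to the operators of rank at most $j$. The essential norm $\|T\|_{\rm e}$ is its distance to the compact operators, or equivalently to the operators of finite rank.

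\section{Background}\label{background}

Fix $k\geq0$. The class $\Hk(\M_{n})$ consists of those $Q\in L^{\infty}(\M_{n})$ for which $QB\in H^{\infty}(\M_{n})$ for some Blaschke--Potapov product $B$ of degree at most $k$. The kernel of a Hankel operator is invariant under multiplication by $z$. The closed invariant subspaces of finite codimension $d$ are exactly the spaces $BH^{2}(\C^{n})$ with $\deg B=d$ (section 5 of Chapter 2 in \cite{Pe}). Hence
\begin{equation}\label{kronecker}
\Hk(\M_{n})=\{Q\in L^{\infty}(\M_{n}):\rank H_{Q}\leq k\},
\end{equation}
and our proofs use only this description.

\begin{definition}
Let $\Phi\in L^{\infty}(\M_{n})$. A function $Q\in\Hk(\M_{n})$ is a \emph{superoptimal approximant} to $\Phi$ if it minimizes the $n$-tuple
\[ \Big(\esssup_{\zeta\in\T}s_{j}\big((\Phi-Q)(\zeta)\big)\Big)_{j=0}^{n-1} \]
lexicographically over $\Hk(\M_{n})$. The entries $t_{0}\geq\dots\geq t_{n-1}$ of the minimal $n$-tuple are the \emph{superoptimal singular values of degree $k$} of $\Phi$. We call $\Phi$ \emph{$k$-admissible} if $\|H_{\Phi}\|_{\rm e}$ is smaller than every non-zero $t_{j}$ and, when $k\geq1$, $s_{k}(H_{\Phi})<s_{k-1}(H_{\Phi})$.
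\end{definition}

\begin{thm}[\cite{T1}; section 3 of Chapter 4 in \cite{Pe}]\label{distance}
For every $\Phi\in L^{\infty}(\M_{n})$,
\[ \dist_{L^{\infty}}(\Phi,\Hk(\M_{n}))=s_{k}(H_{\Phi}). \]
\end{thm}

The next theorem is the one that allows us to speak of \emph{the} superoptimal approximant. For symbols in $H^{\infty}+C$, see \cite{PY1} when $k=0$ and \cite{T2,PY2} in general.

\begin{thm}[section 17 of Chapter 14 in \cite{Pe}]\label{unique}
A $k$-admissible function $\Phi$ has exactly one superoptimal approximant $Q$ in $\Hk(\M_{n})$. For $0\leq j\leq n-1$ it satisfies $s_{j}((\Phi-Q)(\zeta))=t_{j}$ a.e. on $\T$.
\end{thm}

\section{Weighted Schmidt vectors}\label{schmidt}

With $Q\in\Hk(\M_{n})$ we associate two closed subspaces of $L^{2}(\C^{n})$:
\begin{equation}\label{XY}
X=\ker H_{Q},\qquad Y=H^{2}(\C^{n})+QH^{2}(\C^{n})=H^{2}(\C^{n})\oplus\Range H_{Q}.
\end{equation}
Note that $zX\subseteq X\subseteq H^{2}(\C^{n})\subseteq Y$.

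The non-zero elements of $\cN$ may be regarded as Schmidt vectors of $H_{\Phi}$ for the weight $\Psi^{*}\Psi$. The following lemma is a weighted form of known facts about ordinary Schmidt vectors (compare Theorem 3.2 in \cite{Co}).

\begin{lemma}\label{spaces}
Let $Q$ be the superoptimal approximant in $\Hk(\M_{n})$ to a $k$-admissible function $\Phi$, and let $\Psi=\Phi-Q$. Then $\rank H_{Q}=k$,
\[ \cE=X\cap\ker T_{\Psi},\qquad\text{and}\qquad \cN=\{\xi\in X:\Psi\xi\perp Y\}. \]
\end{lemma}

\begin{proof}
Put
\[ A=T_{\Psi^{*}\Psi}-H_{\Phi}^{*}H_{\Phi}=T_{\Psi}^{*}T_{\Psi}+H_{\Psi}^{*}H_{\Psi}-H_{\Phi}^{*}H_{\Phi}. \]
If $\xi\in X$, then $H_{\Phi}\xi=H_{\Psi}\xi$, and so
\[ A\xi=T_{\Psi}^{*}T_{\Psi}\xi-H_{Q}^{*}H_{\Psi}\xi,\qquad
(A\xi,\xi)=\|\Psi\xi\|_{2}^{2}-\|H_{\Phi}\xi\|_{2}^{2}=\|T_{\Psi}\xi\|_{2}^{2}. \]
The second identity gives the description of $\cE$. The two together show that, for $\xi\in X$, we have $A\xi=0$ if and only if $T_{\Psi}\xi=0$ and $H_{Q}^{*}H_{\Psi}\xi=0$. By (\ref{XY}), this means that $\Psi\xi\perp Y$.

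It remains to see that $\cN\subseteq X$ and that $X$ has codimension $k$ in $H^{2}(\C^{n})$. The form of the self-adjoint operator $A$ is non-negative on $X$, and therefore on $X+\ker A=X+\cN$. For $f$ in this subspace, Theorem \ref{distance} gives
\[ \|H_{\Phi}f\|_{2}\leq\|\Psi f\|_{2}\leq s_{k}(H_{\Phi})\|f\|_{2}. \]
If its codimension were less than $k$, we would get $s_{k-1}(H_{\Phi})\leq s_{k}(H_{\Phi})$, contrary to $k$-admissibility. Thus $k\leq\codim(X+\cN)\leq\codim X\leq k$, which proves both claims.
\end{proof}

\begin{remark}\label{compare}
Since $\cN\subseteq X$, the kernel of the restriction $A|X$, which appears in observation (2) of section 5 in \cite{Co}, is $\cN$. In section 6 of \cite{Co} one writes $X=BH^{2}(\C^{n})$ and $\ker H_{Q^{t}}=\Lambda H^{2}(\C^{n})$, where $B$ and $\Lambda$ are Blaschke--Potapov products and $t$ denotes transposition. The space counted there is $B\ker T_{U}$, with $U=\Lambda^{t}\Psi B$. As $Y^{\perp}=\ker H_{Q}^{*}=\bar\Lambda H^{2}_{-}(\C^{n})$, the lemma shows that this space is $\cN$ too.
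\end{remark}

\section{Rank-one perturbations of meromorphic approximants}\label{perturb}

We first construct perturbations that do not increase the number of poles.

\begin{lemma}\label{rankone}
Let $Q\in\Hk(\M_{n})$, and let $X$ and $Y$ be as in $(\ref{XY})$. Suppose that $u\in Y$ and that $v\in L^{2}(\C^{n})$ is orthogonal to $zX$. Then there is a measurable scalar function $F$ on $\T$ such that $\re F\geq1+|u|^{2}$ a.e. and
\[ Q_{1}=Q+\frac{uv^{*}}{F}\in\Hk(\M_{n}). \]
\end{lemma}

\begin{proof}
An operator of finite rank maps every dense linear subset onto its whole range. Hence $\pP_{-}u=H_{Q}x$ for an analytic polynomial $x$. Likewise, $\pP_{+}\bar zv$ is orthogonal to $\ker H_{Q}$, so it equals $H_{Q}^{*}p=\pP_{+}Q^{*}p$ for a trigonometric polynomial $p\in H^{2}_{-}(\C^{n})$. That is, $\bar zv=Q^{*}p+r$ with $r\in H^{2}_{-}(\C^{n})$. With the rows $a=(zp)^{*}$ and $b=(zr)^{*}$, we obtain
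\begin{equation}\label{uv}
u=Qx+y,\qquad v^{*}=aQ+b,
\end{equation}
where $x$ and $a$ are analytic polynomials and the entries of $y$ and $b$ lie in $H^{2}$.

Consider the bounded scalar function $h=aQx$ and the integrable function $w=1+\|h\|_{\infty}+|u|^{2}+|v|^{2}$. The Herglotz integral
\[ G(\lambda)=\frac{1}{2\pi}\int_{0}^{2\pi}\frac{e^{i\theta}+\lambda}{e^{i\theta}-\lambda}\,w(e^{i\theta})\,d\theta,\qquad\lambda\in\D, \]
has real part at least $1$, so $1/G\in H^{\infty}$. Its boundary values satisfy $\re G=w$ a.e. It follows that $\|h/G\|_{\infty}<1$ and that $v^{*}/G$ is bounded. By (\ref{uv}), $b/G$ is bounded as well, so its entries lie in $H^{\infty}$. We take
\[ F=G-h. \]
Then $\re F\geq1+|u|^{2}+|v|^{2}$, and in particular $Q_{1}$ is bounded.

Let us estimate the rank of $H_{Q_{1}}$. Since $\|h/G\|_{\infty}<1$, for each $f\in H^{2}(\C^{n})$ the equation
\begin{equation}\label{loop}
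g=\pP_{+}\Big(\frac{v^{*}f+hg}{G}\Big)
\end{equation}
has a unique scalar solution $g\in H^{2}$, and $g$ depends linearly on $f$. The condition $H_{Q}(f+xg)=0$ therefore defines a subspace of functions $f$ of codimension at most $k$. For such $f$ we have $Q(f+xg)\in H^{2}(\C^{n})$, whence
\[ \frac{v^{*}f+hg}{G}=\frac{a}{G}\,Q(f+xg)+\frac{b}{G}\,f\in H^{2}. \]
So the projection in (\ref{loop}) can be dropped, and solving for $g$ gives $g=v^{*}f/F$. Consequently,
\[ Q_{1}f=Qf+ug=Q(f+xg)+yg\in H^{1}(\C^{n}). \]
Thus $H_{Q_{1}}f=0$. We conclude that $\rank H_{Q_{1}}\leq k$, and (\ref{kronecker}) applies.
\end{proof}

For $k=0$ and admissible $\Phi$, the next statement is a known property of very badly approximable functions (\cite{PY1,PT1}; see section 1.3 of \cite{PT2}).

\begin{thm}\label{key}
Suppose that $\Phi\in L^{\infty}(\M_{n})$ has a unique superoptimal approximant $Q$ in $\Hk(\M_{n})$, and let $\Psi=\Phi-Q$. If $u\in Y$ is orthogonal to $z\Psi X$, then $\Psi^{*}u=0$.
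\end{thm}

\begin{proof}
The function $v=\Psi^{*}u$ is orthogonal to $zX$. Let $F$ and $Q_{1}$ be given by Lemma \ref{rankone}. Since $v^{*}=u^{*}\Psi$,
\[ \Phi-Q_{1}=C\Psi,\qquad\text{where }C=I-\frac{uu^{*}}{F}. \]
Almost everywhere on $\T$,
\[ C^{*}C=I-\frac{2\re F-|u|^{2}}{|F|^{2}}\,uu^{*}\leq I, \]
and so $s_{j}((\Phi-Q_{1})(\zeta))\leq s_{j}(\Psi(\zeta))$ for every $j$. Hence $Q_{1}$ is superoptimal too. By uniqueness $uv^{*}=0$, so $v$ vanishes a.e. on the set where $u\neq0$. It vanishes on the rest of $\T$ by its definition.
\end{proof}

\section{The index formula}\label{index}

We can now prove the main theorem. Recall that $\cE$ and $\cN$ are defined by (\ref{Edef}) and (\ref{Ndef}).

\begin{thm}\label{main}
Let $k\geq0$, and let $\Phi\in L^{\infty}(\M_{n})$ be a $k$-admissible function with $n$ non-zero superoptimal singular values of degree $k$. Let $Q$ be its superoptimal approximant in $\Hk(\M_{n})$, and put $\Psi=\Phi-Q$. Then $T_{\Psi}$ is Fredholm and
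\[ \ind T_{\Psi}=\dim\ker T_{\Psi}=2k+\dim\cN=k+\dim\cE. \]
Moreover, $\dim\cN\geq n$.
\end{thm}

\begin{proof}
Define $S:H^{2}(\C^{n})\to Y$ by $Sf=P_{Y}\Psi f$, where $P_{Y}$ is the orthogonal projection onto $Y$. Then $T_{\Psi}=\pP_{+}S$, and $\cN=X\cap\ker S$ by Lemma \ref{spaces}. We claim that
\begin{equation}\label{onto}
S(zX)=SX=Y.
\end{equation}

By Theorem \ref{unique}, the least singular value of $\Psi(\zeta)$ is $t_{n-1}>0$ a.e. In particular $\Psi$ is invertible a.e., so $S(zX)$ is dense in $Y$ by Theorem \ref{key}. Next, $\|H_{\Psi}\|_{\rm e}=\|H_{\Phi}\|_{\rm e}<t_{n-1}$, so there is an operator $K$ of finite rank with $\rho=\|H_{\Psi}-K\|<t_{n-1}$. For $f\in\ker K$,
\[ \|Sf\|_{2}\geq\|T_{\Psi}f\|_{2}\geq\|\Psi f\|_{2}-\|H_{\Psi}f\|_{2}\geq(t_{n-1}-\rho)\|f\|_{2}. \]
As $\ker K$ has finite codimension, $\ker T_{\Psi}$ is finite dimensional. Also, $S(zX)$ is closed, being the sum of the closed subspace $S(zX\cap\ker K)$ and a finite dimensional one. This proves (\ref{onto}).

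Applying $\pP_{+}$ to (\ref{onto}), we get $T_{\Psi}X=H^{2}(\C^{n})$. Hence $T_{\Psi}$ is Fredholm with $\ind T_{\Psi}=\dim\ker T_{\Psi}$, and $X+\ker T_{\Psi}=H^{2}(\C^{n})$. By Lemma \ref{spaces}, $X\cap\ker T_{\Psi}=\cE$ and $\codim X=k$. Therefore
\[ \dim\ker T_{\Psi}=k+\dim\cE. \]
A vector $\xi\in X$ lies in $\cE$ exactly when $\pP_{+}S\xi=0$, that is, when $S\xi\in\Range H_{Q}$. By (\ref{onto}), $S$ thus maps $\cE$ onto the $k$-dimensional space $\Range H_{Q}$, with kernel $\cN$. Therefore
\[ \dim\cE=k+\dim\cN. \]
Finally, $S(zX)=SX$ gives $X=zX+\cN$. The codimensions of $zX$ and $X$ in $H^{2}(\C^{n})$ are $n+k$ and $k$, so $\dim\cN\geq n$.
\end{proof}

We close by recovering Corollaries 6.3 and 6.4 of \cite{Co}.

\begin{cor}
Let $\Phi$ be a continuous $n\times n$ matrix-valued function on $\T$ with $s_{k}(H_{\Phi})<s_{k-1}(H_{\Phi})$. If its superoptimal approximant $Q$ in $\Hk(\M_{n})$ satisfies $\det(\Phi-Q)\neq0$ a.e., then $\dim\ker T_{\Phi-Q}\geq2k+n$.
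\end{cor}

\begin{proof}
Here $H_{\Phi}$ is compact and $t_{n-1}>0$, so Theorem \ref{main} applies.
\end{proof}

\begin{cor}
Let $\Phi$ be $k$-admissible with $t_{0}=\dots=t_{n-1}>0$, and let $\mu$ be the multiplicity of $s_{k}(H_{\Phi})$. If $Q$ minimizes $\|\Phi-Q\|_{\infty}$ over $\Hk(\M_{n})$, then
\[ \ind T_{\Phi-Q}=\dim\ker T_{\Phi-Q}=2k+\mu. \]
\end{cor}

\begin{proof}
We have $s_{j}((\Phi-Q)(\zeta))\leq t_{0}=t_{j}$ a.e. for each $j\leq n-1$, so $Q$ is superoptimal. By Theorems \ref{distance} and \ref{unique}, $\Psi^{*}\Psi=s_{k}(H_{\Phi})^{2}I$. Hence $\cN=\ker(s_{k}(H_{\Phi})^{2}I-H_{\Phi}^{*}H_{\Phi})$ has dimension $\mu$, and Theorem \ref{main} gives the formula.
\end{proof}

\end{document}
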